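\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\Xc}{\mathfrak X_c(\R^d)}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Comparison of inner and outer metrics]{An elementary proof of the comparison theorem for inner and outer metrics on curves}
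\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deformation of an embedded curve can be measured along the curve, by an inner metric, or through the motion of the surrounding space, by an outer metric. Bruveris proved that for Sobolev metrics of suitable orders the outer geodesic distance controls the inner one on every outer metric ball. We give a short, self-contained proof of this theorem, including the critical order. It rests on one differential inequality and uses neither flows nor groups of Sobolev diffeomorphisms. It also shows that the constant grows at most exponentially with the radius of the ball, and exponential growth does occur.
\end{abstract}

\maketitle

\section{Introduction}

Shape analysis and computational anatomy both compare curves by means of a geodesic distance, but they tend to use different Riemannian metrics; see \cite{BBM,MM} for surveys. This note concerns the relation between two families of such metrics on the space $\Emb(S^1,\R^d)$ of smooth embedded closed curves, $d\geq 2$.

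\emph{Outer metrics} come from diffeomorphic matching \cite{BMTY}. Let $G^{\cD}$ be a right-invariant Sobolev metric of order $s\in\R$ on $\Diff_c(\R^d)$. This means that on the space $\Xc$ of smooth, compactly supported vector fields the norm of $G^{\cD}_{\Id}$ is equivalent to the $H^s$-norm. The outer metric $G^{\cO}$ charges a deformation $u$ of a curve $c$ the least cost of a vector field producing it,
\[
\|u\|_{c,\cO}^2=G^{\cO}_c(u,u)=\inf\big\{G^{\cD}_{\Id}(X,X)\,:\,X\in\Xc,\ X\circ c=u\big\}\,.
\]

\emph{Inner metrics} involve only the curve itself. Write $D_s=|c'|^{-1}\p_\theta$ and $\mathrm ds=|c'|\ud\theta$ for the arc length derivative and measure. An inner metric of integer order $n$ is given by
\[
\|u\|_{c,\cI}^2=G^{\cI}_c(u,u)=\sum_{k=0}^n a_k\int_{S^1}|D_s^ku|^2\ud s\,,
\]
where the $a_k\geq0$ are constants and $a_0,a_n>0$. Their completeness properties for $n\geq2$ were established in \cite{BMM,B15}.

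For either metric, the length $\Len$ of a path is the integral of its speed, and $\dist$ is the infimum of the lengths of smooth paths in $\Emb(S^1,\R^d)$ with given endpoints. The open $\dist^{\cO}$-ball with centre $c_0$ and radius $R$ is written $B^{\cO}(c_0,R)$.

\subsection*{Contributions}
We give a new proof of the main theorem of \cite{B17}.

\begin{theorem*}[Bruveris]
Suppose that $G^{\cI}$ has order $n\geq2$ and that $G^{\cD}$ has order $s\geq n+(d-1)/2$. For every $c_0\in\Emb(S^1,\R^d)$ and $R>0$ there is a constant $C=C(c_0,R)$ with
\[
\dist^{\cI}(c_1,c_2)\leq C\dist^{\cO}(c_1,c_2)\qquad\text{for all }c_1,c_2\in B^{\cO}(c_0,R)\,.
\]
\end{theorem*}

The proof in \cite{B17}, which is the only earlier one we know, takes place in the diffeomorphism group. It first identifies $\dist^{\cO}$ with a quotient of the distance on $\Diff_c(\R^d)$. This requires extension operators depending continuously on the embedding, continuity of the horizontal lift, smoothing operators, and the existence and continuity of flows of $H^s$-vector fields \cite{BV}. It then applies bounds for flows and for composition in fractional Sobolev spaces \cite{BV,IKT}, followed by the trace theorem for submanifolds.

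We use none of these results. Instead we follow one number along a path of curves, the norm $T(c)$ of the trace map $f\mapsto f\circ c$ from $H^s(\R^d)$ to $H^n(S^1)$, and show that
\[
T(c(1))\leq e^{K\Len^{\cO}(c)}\,T(c(0))\,.
\]
By duality this reduces to a differential inequality for the $H^{-s}$-norm of a measure carried by the moving curve. That inequality is checked at each time separately, using any vector field that induces the velocity at that time. So the path never has to be lifted to the group. The same estimate gives the trace theorem, by deforming a straight line into a graph. Beyond calculus and basic Fourier analysis, we need only the inequalities of Young and Gronwall and the embedding $H^1(S^1)\subset L^\infty(S^1)$.

The techniques have precedents. Lemma~\ref{lem:comm} is a commutator estimate of the classical kind due to Kato and Kato--Ponce \cite{K,KP}. Differentiating a negative Sobolev norm along a transport and symmetrizing is the basis of the modulated energy method \cite{S,NRS}, and a Fourier version of that argument appears in \cite{BJW}. The dual description of outer metrics is exploited in \cite{MM,MMM}. The closest relative of the bound on $T$ is the estimate for composition with a flow in \cite[Lemma~3.5]{BV}. Controlling $\log|c'|$ and other quantities on metric balls by integration along paths is the strategy of \cite{BMM,B15}, and Lemma~\ref{lem:inner} is a form of one half of \cite[Lemma~6.2]{B17}. Our contribution is to apply the commutator estimate directly to the trace norm. All the lemmas are proved below.

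\subsection*{Structure}
Section~\ref{sec:comm} contains the commutator estimate. Section~\ref{sec:trace} turns it into a bound for the trace map. In Section~\ref{sec:comparison} we deduce the theorem and show by an example that its constant must grow exponentially in $R$.

\section{A commutator estimate in Sobolev spaces}
\label{sec:comm}

Throughout, $n\geq2$ and $s\geq n+(d-1)/2$; in particular $s>d/2+1$. We put $\jb\xi=(1+|\xi|^2)^{1/2}$ and normalize the Fourier transform and the Sobolev norm by
\[
f(x)=\int_{\R^d}e^{ix\cdot\xi}\,\widehat f(\xi)\ud\xi\,,\qquad
\|f\|_{H^s}=\|\jb\cdot^s\widehat f\,\|_{L^2}\,.
\]
The function $w(\xi)=\jb\xi^{1-s}$ lies in $L^2(\R^d)$, and we set $K=2^{s+1}(2s+1)\|w\|_{L^2}$. By Cauchy--Schwarz, every $X\in\Xc$ satisfies
\begin{equation}\label{eq:lip}
\|DX\|_\infty\leq\int_{\R^d}|\xi|\,|\widehat X(\xi)|\ud\xi\leq K\|X\|_{H^s}\,.
\end{equation}

\begin{lemma}\label{lem:comm}
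Let $X\in\Xc$, let $m:\R^d\to\CC$ be bounded and continuous, and put
\[
I=\iint i\,p(\xi)\cdot\widehat X(\eta-\xi)\,m(\eta)\,\overline{m(\xi)}\ud\eta\ud\xi\,,
\qquad p(\xi)=\jb\xi^{-2s}\xi\,.
\]
Then $|\re I|\leq K\|X\|_{H^s}\|\jb\cdot^{-s}m\|_{L^2}^2$.
\end{lemma}

\begin{proof}
The integral converges absolutely, since $p$ and $\widehat X$ are integrable. As $X$ is real, $\widehat X(-\zeta)$ is the complex conjugate of $\widehat X(\zeta)$. Exchanging $\xi$ and $\eta$ in $\overline I$ therefore gives
\[
2\re I=\iint i\,\big(p(\xi)-p(\eta)\big)\cdot\widehat X(\eta-\xi)\,m(\eta)\,\overline{m(\xi)}\ud\eta\ud\xi\,,
\]
and by the same symmetry
\begin{equation}\label{eq:sym}
|\re I|\leq\iint_{|\xi|\leq|\eta|}|p(\xi)-p(\eta)|\,|\widehat X(\eta-\xi)|\,|m(\eta)|\,|m(\xi)|\ud\eta\ud\xi\,.
\end{equation}

For $|\xi|\leq|\eta|$ write $a=\jb\xi$, $b=\jb\eta$, $r=\jb{\eta-\xi}$ and $\rho=\min(a,r)$, so that $a\leq b\leq a+r\leq2ar/\rho$. The triangle inequality gives $|p(\xi)-p(\eta)|\leq2a\cdot a^{-2s}$, and the mean value theorem gives
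\[
|p(\xi)-p(\eta)|\leq(a^{-2s}-b^{-2s})|\xi|+b^{-2s}|\xi-\eta|\leq(2s+1)\,r\,a^{-2s}\,.
\]
Combining the two bounds and using $a^{-1}\leq 2r/(\rho b)$, we get
\[
|p(\xi)-p(\eta)|\leq(2s+1)\,\rho\,a^{-2s}\leq2^s(2s+1)\,\rho^{1-s}\,r^sa^{-s}b^{-s}\,.
\]
Insert this in \eqref{eq:sym} and note that $\rho^{1-s}\leq w(\xi)+w(\eta-\xi)$. With $F=\jb\cdot^s|\widehat X|$ and $g=\jb\cdot^{-s}|m|$ the result is
\[
|\re I|\leq2^s(2s+1)\int_{\R^d}\big(F*(wg)+(wF)*g\big)\,g\ud\eta\,.
\]
By Young's inequality for $L^1*L^2$ and Cauchy--Schwarz, each of the two convolutions has $L^2$-norm at most $\|w\|_{L^2}\|F\|_{L^2}\|g\|_{L^2}$. Since $\|F\|_{L^2}=\|X\|_{H^s}$, the lemma follows.
\end{proof}

\section{The trace map and outer metrics}
\label{sec:trace}

\subsection{The norm of the trace map}
Passing to an equivalent norm on $\Xc$ changes outer lengths by a bounded factor. This affects only the values of the constants in our results, so from now on we take $G^{\cD}_{\Id}(X,X)=\|X\|_{H^s}^2$.

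In this section $M$ is $S^1$ or $\R$, and a \emph{curve} is a smooth proper embedding $q:M\to\R^d$. A \emph{path} is a family of curves $q(t)$, smooth on $[0,1]\times M$, such that for each $t$ we have $\p_tq(t)=X\circ q(t)$ for some $X\in\Xc$. For $M=S^1$ this last condition is automatic. We define $\|\cdot\|_{q,\cO}$ and $\Len^{\cO}$ as in the introduction. Let $\|u\|_{H^n}^2=\sum_{j\leq n}\int_M|u^{(j)}|^2\ud\theta$ and
\[
T(q)=\sup\big\{\|f\circ q\|_{H^n}\,:\,f\in C_c^\infty(\R^d,\CC),\ \|f\|_{H^s}\leq1\big\}\in(0,\infty]\,.
\]
If $T(q)$ is finite, we may apply this to the components of any $X$ with $X\circ q=u$ and take the infimum over $X$, which gives
\begin{equation}\label{eq:flat}
\|u\|_{H^n}\leq T(q)\,\|u\|_{q,\cO}\,.
\end{equation}

We will use a dual formula for $T(q)$. For $\alpha\in C_c^\infty(M,\CC)$, Fourier inversion yields
\[
\int_M(f\circ q)\,\alpha\ud\theta=\int_{\R^d}\widehat f\,m_{q,\alpha}\ud\xi\,,
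\qquad\text{where}\quad m_{q,\alpha}(\xi)=\int_Me^{i\xi\cdot q(\theta)}\alpha(\theta)\ud\theta\,.
\]
Take absolute values and then the supremum over $\|f\|_{H^s}\leq1$ and $\|\alpha\|_{H^{-n}}\leq1$, where $H^{-n}(M)$ is the dual of $H^n(M)$. Test functions are dense in $H^{-n}(M)$ and in $H^s(\R^d)$, so we obtain
\begin{equation}\label{eq:dual}
T(q)=\sup\big\{\|\jb\cdot^{-s}m_{q,\alpha}\|_{L^2}\,:\,\alpha\in C^\infty_c(M,\CC),\ \|\alpha\|_{H^{-n}}\leq1\big\}\,.
\end{equation}

\begin{proposition}\label{prop:growth}
If a path $q$ has outer length $L<\infty$, then $T(q(t))\leq e^{KL}\,T(q(0))$ for all $t\in[0,1]$.
\end{proposition}

\begin{proof}
Fix $\alpha\in C_c^\infty(M,\CC)$ and put
\[
m_t=m_{q(t),\alpha}\,,\qquad E(t)=\int_{\R^d}\jb\xi^{-2s}|m_t(\xi)|^2\ud\xi\,.
\]
The functions $m_t$ and $\jb\cdot^{-1}\p_tm_t$ are bounded uniformly in $t$, and $\jb\cdot^{1-2s}$ is integrable. Hence $E$ is $C^1$ and can be differentiated under the integral sign.

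Now fix $t$ and let $X\in\Xc$ be any vector field with $X\circ q(t)=\p_tq(t)$. Writing $X$ as a Fourier integral, we find
\[
\p_tm_t(\xi)=\int_Mi\,\xi\cdot(X\circ q(t))\,e^{i\xi\cdot q(t)}\alpha\ud\theta
=\int_{\R^d}i\,\xi\cdot\widehat X(\eta-\xi)\,m_t(\eta)\ud\eta\,.
\]
Thus $E'(t)=2\re I$, where $I$ is the integral of Lemma~\ref{lem:comm} with $m=m_t$, and so $E'(t)\leq2K\|X\|_{H^s}E(t)$. The function $E$ does not depend on $X$. We can therefore take the infimum over $X$ and obtain
\[
E'(t)\leq2K\,\|\p_tq(t)\|_{q(t),\cO}\,E(t)\,.
\]
Gronwall's inequality gives $E(t)\leq e^{2KL}E(0)$. By \eqref{eq:dual}, it remains to take square roots and the supremum over $\alpha$.
\end{proof}

The classical trace theorem for a smooth closed curve is a consequence.

\begin{corollary}\label{cor:trace}
We have $T(c)<\infty$ for every $c\in\Emb(S^1,\R^d)$.
\end{corollary}

\begin{proof}
Write $\R^d=\R\times\R^{d-1}$ and consider first the line $\gamma_0(x)=(x,0)$. Here $m_{\gamma_0,\alpha}(\tau,\zeta)=2\pi\,\widehat\alpha(-\tau)$ does not depend on $\zeta$. By scaling and the assumption on $s$,
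\[
\int_{\R^{d-1}}(1+\tau^2+|\zeta|^2)^{-s}\ud\zeta=C\jb\tau^{d-1-2s}\leq C\jb\tau^{-2n}\,.
\]
Since $\|\jb\cdot^{-n}\widehat\alpha\|_{L^2}$ is equivalent to $\|\alpha\|_{H^{-n}}$, formula \eqref{eq:dual} shows that $T(\gamma_0)<\infty$.

Next let $h\in C_c^\infty(\R,\R^{d-1})$ and $\gamma_t(x)=(x,th(x))$ for $t\in[0,1]$. Choose a real $\chi\in C_c^\infty(\R^{d-1})$ with $\chi(y)=1$ for $|y|\leq\|h\|_\infty$. The vector field $X(x,y)=\chi(y)\,(0,h(x))$ satisfies $\p_t\gamma_t=X\circ\gamma_t$ for all $t$. So this path has finite outer length, and $T(\gamma_1)<\infty$ by Proposition~\ref{prop:growth}.

Finally, cover $S^1$ by finitely many closed arcs $J$, on each of which some coordinate $\psi$ of $c$ has nonvanishing derivative. Permuting coordinates preserves $\|\cdot\|_{H^s}$, so for a given $J$ we may assume that $\psi$ is the first coordinate. It is invertible on a slightly larger arc, and hence $c=\gamma_1\circ\psi$ on $J$ for a graph $\gamma_1$ as above. The chain rule and a change of variables give
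\[
\|f\circ c\|_{H^n(J)}\leq C_J\|f\circ\gamma_1\|_{H^n(\R)}\leq C_J\,T(\gamma_1)\|f\|_{H^s}\,.
\]
Summing over the arcs finishes the proof.
\end{proof}

\section{\texorpdfstring{Comparison of the two metrics on $\Emb(S^1,\R^d)$}{Comparison of the two metrics on Emb(S1,Rd)}}
\label{sec:comparison}

To pass from the $H^n$-norm in \eqref{eq:flat} to the inner metric, we count derivatives.

\begin{lemma}\label{lem:inner}
There are constants $A,N>0$, depending only on $G^{\cI}$ and $d$, with the following property. If $B\geq1$ and $c\in\Emb(S^1,\R^d)$ satisfies $\|c\|_{H^n}\leq B$ and $|c'|\geq B^{-1}$, then $\|u\|_{c,\cI}\leq AB^N\|u\|_{H^n}$ for all $u\in C^\infty(S^1,\R^d)$.
\end{lemma}

\begin{proof}
For $j\geq1$ assign the weight $j-1$ to $u^{(j)}$ and to each component of $c^{(j)}$. For $1\leq k\leq n$, the function $D_s^ku$ is a universal linear combination of terms
\[
|c'|^{-l}\,P\,u^{(j)}\,,\qquad j,l\geq1\,,
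\]
where $P$ is a monomial in the components of $c',c'',\dots$ and $Pu^{(j)}$ has total weight $k-1$. This follows by induction from $D_su=|c'|^{-1}u'$ and $\p_\theta|c'|^{-l}=-l|c'|^{-l-2}\,c'\cdot c''$.

The total weight is at most $n-1$, and $n\geq2$. So no factor of $Pu^{(j)}$ is a derivative of order above $n$, and at most one is of order $n$. We estimate that factor, if present, in $L^2$, and all others in $L^\infty$ by means of $H^1(S^1)\subset L^\infty(S^1)$. This bounds $\|D_s^ku\|_{L^2(\mathrm d\theta)}$ by a constant times a power of $B$ times $\|u\|_{H^n}$, and for $k=0$ such a bound is trivial. To conclude, note that the density $|c'|$ of $\mathrm ds$ is at most a constant times $B$.
\end{proof}

\subsection{The main theorem}
We now prove the theorem from the introduction, keeping track of the dependence on $R$.

\begin{theorem*}
Suppose that $G^{\cI}$ has order $n\geq2$ and that $G^{\cD}$ has order $s\geq n+(d-1)/2$. There is $\kappa>0$, and for every $c_0\in\Emb(S^1,\R^d)$ there is $C_0>0$, such that for all $R>0$,
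\[
\dist^{\cI}(c_1,c_2)\leq C_0\,e^{3\kappa R}\dist^{\cO}(c_1,c_2)\qquad\text{for all }c_1,c_2\in B^{\cO}(c_0,R)\,.
\]
\end{theorem*}

\begin{proof}
By Corollary~\ref{cor:trace}, $T_0=T(c_0)$ is finite. Let $c\in B^{\cO}(c_0,R)$, and let $q$ be a path from $c_0$ to $c$ of outer length less than $R$. Proposition~\ref{prop:growth} and \eqref{eq:flat} give
\begin{equation}\label{eq:ball}
\|u\|_{H^n}\leq T_0e^{KR}\,\|u\|_{q(t),\cO}\qquad\text{for all $u$ and $t$.}
\end{equation}
Taking $u=\p_tq(t)$ and integrating in $t$, we obtain
\[
\|c\|_{H^n}\leq\|c_0\|_{H^n}+T_0Re^{KR}\,.
\]
If $\p_tq=X\circ q$ at some time, then $\p_tq'=(DX\circ q)\,q'$ at that time. By \eqref{eq:lip}, after taking the infimum over $X$, this gives $\big|\p_t\log|q'|\big|\leq K\|\p_tq\|_{q,\cO}$. Integrating again,
\[
|c'|\geq e^{-KR}\min_{S^1}|c_0'|\,.
\]
Hence Lemma~\ref{lem:inner} applies to $c$ with $B=B_0e^{2KR}$, where $B_0\geq1$ is independent of $c$ and $R$. Together with \eqref{eq:ball} at $t=1$ it yields
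\begin{equation}\label{eq:pointwise}
\|u\|_{c,\cI}\leq C_0e^{\kappa R}\,\|u\|_{c,\cO}\qquad\text{for all $R>0$, $c\in B^{\cO}(c_0,R)$ and $u$,}
\end{equation}
with $C_0=AB_0^NT_0$ and $\kappa=(2N+1)K$.

Now let $c_1,c_2\in B^{\cO}(c_0,R)$. Then $\dist^{\cO}(c_1,c_2)<2R$, so this distance is the infimum of $\Len^{\cO}(q)$ over paths $q$ from $c_1$ to $c_2$ with $\Len^{\cO}(q)<2R$. Such a path stays in $B^{\cO}(c_0,3R)$. By \eqref{eq:pointwise} with $3R$ in place of $R$,
\[
\dist^{\cI}(c_1,c_2)\leq\Len^{\cI}(q)\leq C_0e^{3\kappa R}\Len^{\cO}(q)\,,
\]
and the theorem follows on taking the infimum over $q$.
\end{proof}

\begin{example}
Exponential growth in $R$ cannot be avoided, whatever the centre $c_0$. Choose $X\in\Xc$ with $X(x)=-x$ on a ball about the origin that contains $c_0(S^1)$. This field induces the velocity of $t\mapsto e^{-t}c_0$ for $t\geq0$, so
\[
\dist^{\cO}(c_0,e^{-t}c_0)\leq t\,\|X\|_{H^s}\,.
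\]
For the inner distance we follow the length $\ell$ of the curve, as in \cite{BMM}. Along any path with velocity $u$, Cauchy--Schwarz and $n-1$ applications of Wirtinger's inequality give
\[
|\p_t\ell|\leq\int_{S^1}|D_su|\ud s\leq\ell^{1/2}\Big(\frac{\ell}{2\pi}\Big)^{n-1}\|D_s^nu\|_{L^2(\mathrm ds)}\,.
\]
Thus $\ell^{3/2-n}$ is Lipschitz with respect to $\dist^{\cI}$, and for some $\delta=\delta(c_0)>0$,
\[
\dist^{\cI}(c_0,e^{-t}c_0)\geq\delta\,\big(e^{(n-3/2)t}-1\big)\,.
\]
Taking $t=R/(2\|X\|_{H^s})$ shows that the best constant $C(c_0,R)$ grows at least exponentially as $R\to\infty$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BBM}
M.~Bauer, M.~Bruveris and P.~W. Michor, \emph{Overview of the geometries of shape spaces and diffeomorphism groups}, J. Math. Imaging Vision \textbf{50} (2014), 60--97.

\bibitem{BMTY}
M.~F. Beg, M.~I. Miller, A.~Trouv\'e and L.~Younes, \emph{Computing large deformation metric mappings via geodesic flows of diffeomorphisms}, Int. J. Comput. Vis. \textbf{61} (2005), 139--157.

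\bibitem{BJW}
D.~Bresch, P.-E. Jabin and Z.~Wang, \emph{Modulated free energy and mean field limit}, S\'eminaire Laurent Schwartz, EDP et applications (2019--2020).

\bibitem{B15}
M.~Bruveris, \emph{Completeness properties of Sobolev metrics on the space of curves}, J. Geom. Mech. \textbf{7} (2015), 125--150.

\bibitem{B17}
M.~Bruveris, \emph{Riemannian geometry on spaces of submanifolds induced by the diffeomorphism group}, arXiv:1709.05719 (2017).

\bibitem{BMM}
M.~Bruveris, P.~W. Michor and D.~Mumford, \emph{Geodesic completeness for Sobolev metrics on the space of immersed plane curves}, Forum Math. Sigma \textbf{2} (2014), e19.

\bibitem{BV}
M.~Bruveris and F.-X. Vialard, \emph{On completeness of groups of diffeomorphisms}, J. Eur. Math. Soc. \textbf{19} (2017), 1507--1544; arXiv:1403.2089.

\bibitem{IKT}
H.~Inci, T.~Kappeler and P.~Topalov, \emph{On the regularity of the composition of diffeomorphisms}, Mem. Amer. Math. Soc. \textbf{226} (2013), no.~1062.

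\bibitem{K}
T.~Kato, \emph{Quasi-linear equations of evolution, with applications to partial differential equations}, in: Spectral Theory and Differential Equations, Lecture Notes in Math. \textbf{448}, Springer, 1975, 25--70.

\bibitem{KP}
T.~Kato and G.~Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{41} (1988), 891--907.

\bibitem{MMM}
M.~Micheli, P.~W. Michor and D.~Mumford, \emph{Sobolev metrics on diffeomorphism groups and the derived geometry of spaces of submanifolds}, Izv. Math. \textbf{77} (2013), 541--570.

\bibitem{MM}
P.~W. Michor and D.~Mumford, \emph{An overview of the Riemannian metrics on spaces of curves using the Hamiltonian approach}, Appl. Comput. Harmon. Anal. \textbf{23} (2007), 74--113.

\bibitem{NRS}
Q.-H. Nguyen, M.~Rosenzweig and S.~Serfaty, \emph{Mean-field limits of Riesz-type singular flows}, Ars Inven. Anal. (2022), Paper No.~4, 45~pp.

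\bibitem{S}
S.~Serfaty, \emph{Mean field limit for Coulomb-type flows}, with an appendix by M.~Duerinckx and S.~Serfaty, Duke Math. J. \textbf{169} (2020), 2887--2935.

\end{thebibliography}

\end{document}
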